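\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\greg}{g_{\rm reg}}

\title{KP solitons and the genus of regular finite-gap solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each point of the totally nonnegative Grassmannian $\Gr(N,M)_{\ge0}$ defines a regular soliton of the KP equation. The known degenerations of finite-gap solutions to a general such soliton use curves of genus $N(M-N)$. In this paper, we construct Schottky uniformized $\mathsf M$-curves of genus at most $(\frac37+\varepsilon)N(M-N)+C_\varepsilon M$ whose real regular finite-gap solutions converge to any given soliton. We then show that, for an open set of solitons, every approximation by real regular finite-gap solutions needs genus at least $\frac13N(M-N)+1$.
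\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The KP equation has two large families of real regular solutions. The finite-gap solutions \cite{Kr} are real and regular when the spectral curve is an $\mathsf M$-curve and the divisor is suitably placed \cite{DN}. The line solitons are regular when they come from a point $A$ of the totally nonnegative (TNN) Grassmannian $\Gr(N,M)_{\ge0}$ \cite{KW,K17}. One expects each solution of the second kind to be a limit of solutions of the first kind, and one would like to know which genus this takes.

Ichikawa and Kodama \cite{IK} attach to each irreducible $A$ a real Schottky group whose finite-gap solutions tend to the soliton. The genus is the number $|P_1(A)|$ of nonzero non-pivot entries of $A$. Their curves are in general not $\mathsf M$-curves, so the approximating solutions can be singular (see also \cite{K24,K26}). Abenda and Grinevich \cite{AG1,AG2,AG3} obtain degenerate $\mathsf M$-curves whose genus is the dimension of the positroid cell of $A$. That genus is minimal when one curve has to serve the whole cell. For a general $A$, both constructions give genus $N(M-N)$. Limits of theta functions along arbitrary graphs are computed in \cite{AFMS,I23,I26}, and special solitons of genus $M-1$ are studied in \cite{Ab,ACFM}.

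In this paper, we let the curve depend on $A$. Let $\greg(A)$ be the least genus of real regular finite-gap solutions converging to the soliton of $A$. For $M\ge3$ and every $\varepsilon>0$, we prove
\[
\tfrac13N(M-N)+1\ \le\ \max_A\,\greg(A)\ \le\ \left(\tfrac37+\varepsilon\right)N(M-N)+C_\varepsilon M .
\]
The upper bound is realized by explicit Schottky groups. Thus the approximation of \cite{IK} can be made regular, and for large $N$ and $M-N$ its genus can be cut by more than half. The lower bound holds for every locally uniform approximation. It is stronger than a count of parameters, which suggests only $\frac14N(M-N)$, because a solution of genus $g$ depends on about $4g$ parameters. We do not determine the optimal constant between $\frac13$ and $\frac37$.

The paper is arranged as follows. Section \ref{sec:theta} writes the theta function of an $\mathsf M$-curve in terms of a Dirichlet form and proves two estimates. Section \ref{sec:KP} recalls the two families of solutions. In Section \ref{sec:comb}, we construct Grassmannian graphs \cite{P18} with few faces. Section \ref{sec:Schottky} turns these graphs into Schottky groups. In Section \ref{sec:lower}, we prove the lower bound and state the main result (Theorem \ref{thm:main}). Examples are given in Section \ref{sec:ex}.

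\section{The $\mathsf M$-curve and the theta function}\label{sec:theta}

An $\mathsf M$-curve of genus $g$ is a compact Riemann surface $\mathcal R$ with an antiholomorphic involution whose fixed set consists of $g+1$ ovals $O_0,\dots,O_g$. The ovals cut $\mathcal R$ into two planar domains. Fix $P\in O_0$ and a local parameter $k^{-1}$ at $P$ which is real on $O_0$. Let $D$ be the half on which ${\rm Im}\,k>0$ near $P$.

For $m\in\R^{g+1}$, let $\varphi_m$ be the harmonic function on $D$ equal to $m_j-m_0$ on $O_j$. Define a quadratic form $Q$ and linear forms $L_r$ by
\[
Q(m)=\int_D|\nabla\varphi_m|^2,\qquad
\pi\varphi_m=-{\rm Im}\sum_{r\ge1}\frac{L_r(m)}{r\,k^r}\quad\text{near }P .
\]
They depend on $m$ only modulo constants, and we identify $\Z^{g+1}$ modulo constants with $\Z^g$. For a real linear form $b$, put
\begin{equation}\label{eq:Theta}
\Theta(x,y,t)=\sum_{m\in\Z^g}\exp\Big(-\frac\pi2Q(m)+b(m)+xL_1(m)+yL_2(m)+tL_3(m)\Big).
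\end{equation}
This is the Riemann theta function of $\mathcal R$ along the KP flows. Indeed, take the ovals $O_1,\dots,O_g$ as $b$-cycles, and the doubles of disjoint arcs from $O_0$ to $O_j$ as $a$-cycles. The normalized differentials are $dF_j/2i$, where ${\rm Im}\,F_j$ is the harmonic measure of $O_j$. So the period matrix is $iQ/2$, and the $L_r$ are the expansion coefficients of these differentials at $P$. Note that $\Theta>0$ for real $(x,y,t)$.

By Green's formula, $Q(m)=\sum_{i<j}Q_{ij}(m_i-m_j)^2$, where $Q_{ij}>0$ is the flux through $O_j$ of the harmonic measure of $O_i$.

\begin{lemma}\label{lem:planar}
The graph on $\{0,\dots,g\}$ formed by the pairs with $Q_{ij}>9g$ is planar.
\end{lemma}

\begin{proof}
We may assume $g\ge2$. In the hyperbolic metric of $\mathcal R$, the domain $D$ has geodesic boundary and area $2\pi(g-1)$. Let $\delta$ be the distance from $O_i$ to $O_j$ in $D$.

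Let $\psi$ be harmonic, equal to $1$ on $O_i$ and $0$ on $O_j$, with Neumann conditions on the other ovals. It dominates the harmonic measure of $O_i$. Hence $Q_{ij}$ is at most the flux of $\psi$ through $O_j$, which is the Dirichlet integral of $\psi$. Comparing with the test function $\min\{1,{\rm dist}(\cdot,O_j)/\delta\}$ gives $Q_{ij}\le2\pi(g-1)/\delta^2$.

So $Q_{ij}>9g$ implies $\delta<{\rm arcsinh}\,1$. A shortest arc from $O_i$ to $O_j$ then doubles to a simple closed geodesic of length less than $2\,{\rm arcsinh}\,1$. Distinct geodesics of this kind are disjoint by the collar theorem \cite[Theorem 4.1.6]{Bu}. The arcs therefore draw the graph without crossings in the planar domain $D$.
\end{proof}

The next lemma compares a theta function with its tropical version. The error does not depend on the quadratic form.

\begin{lemma}\label{lem:gauss}
Let $q$ be positive definite on $\R^g$, and put $T(\xi)=\sum_{m\in\Z^g}e^{-q(m-\xi)}$. Then
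\[
0\le\ln T(\xi)-\ln T(0)+\min_{m\in\Z^g}q(m-\xi)\le g\ln2 .
\]
\end{lemma}

\begin{proof}
We may assume that the minimum is attained at $m=0$, so that $F(m)=q(m-\xi)-q(\xi)\ge0$ on $\Z^g$. We need $T(0)\le\sum e^{-F(m)}\le2^gT(0)$. The first inequality follows by pairing $m$ with $-m$. For the second, let $m'$ minimize $F$ on a class modulo $2\Z^g$. For $m$ in this class,
\[
2F(m)\ge F(m)+F(m')=2F\Big(\frac{m+m'}2\Big)+2q\Big(\frac{m-m'}2\Big)\ge2q\Big(\frac{m-m'}2\Big).
\]
Hence each of the $2^g$ classes contributes at most $T(0)$.
\end{proof}

\section{The KP equation}\label{sec:KP}

We consider
\begin{equation}\label{eq:KP}
\partial_x(-4\partial_tu+6u\partial_xu+\partial_x^3u)+3\partial_y^2u=0 .
\end{equation}

\subsection{KP solitons}
Fix $\kappa_1<\dots<\kappa_M$ and $0<N<M$. A point $A\in\Gr(N,M)_{\ge0}$ with Pl\"ucker coordinates $\Delta_I(A)\ge0$ gives the regular solution $u_A=2\partial_x^2\ln\tau_A$, where
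\[
\tau_A=\sum_{|I|=N}\Delta_I(A)\prod_{i<j\in I}(\kappa_j-\kappa_i)\,\exp\sum_{i\in I}(\kappa_ix+\kappa_i^2y+\kappa_i^3t)
\]
(see \cite{K17}). The set $\{I:\Delta_I(A)>0\}$ is the positroid of $A$, and the points with a given positroid form a cell. The top cell $\Gr(N,M)_{>0}$ is dense and has dimension $N(M-N)$ \cite{P06}. We call $A$ irreducible if no index belongs to all, or to none, of the sets in its positroid.

\subsection{Regular finite-gap solutions}
By Krichever's formula \cite{Kr}, there is a constant $C$, depending on $(\mathcal R,P,k)$, such that
\begin{equation}\label{eq:fg}
u=2\partial_x^2\ln\Theta+2C
\end{equation}
solves \eqref{eq:KP}. We call \eqref{eq:fg} a \emph{regular finite-gap solution of genus $g$}. By the theorem of Dubrovin and Natanzon \cite{DN}, these are the real regular solutions of \eqref{eq:KP} given by smooth curves.

\begin{definition}
The number $\greg(A)$ is the least $g$ such that $u_A$ is a locally uniform limit on $\R^3$ of regular finite-gap solutions of genus at most $g$.
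\end{definition}

Since $u_A$ depends continuously on $A$, each set $\{A:\greg(A)\le g\}$ is closed.

\section{Combinatorics for the TNN Grassmannians}\label{sec:comb}

\subsection{Grassmannian graphs}
We contract the boundary of Postnikov's disc to a vertex. A \emph{Grassmannian graph} is then a connected loopless graph $G$ on the sphere with the following data:
\begin{itemize}
\item[(a)] a vertex $v_0$, with edges $e_1,\dots,e_M$ in cyclic order;
\item[(b)] for each vertex $v\ne v_0$, of degree $p_v$, an integer $0<k_v<p_v$ called its helicity.
\end{itemize}
An orientation $o$ is \emph{perfect} if for each $v\neq v_0$ the set $J(v,o)$ of incoming edges has $k_v$ elements. Let $I(o)$ be the set of $i$ such that $e_i$ leaves $v_0$. The \emph{genus} of $G$ is its number of faces minus one.

\begin{theorem}[{Postnikov \cite[Theorem 7.1]{P18}}]\label{thm:P}
Suppose that $G$ has a perfect orientation. Then the sets $I(o)$ form a positroid. As the points $B_v$ range over $\Gr(k_v,p_v)_{>0}$, the numbers
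\[
\Delta_I=\sum_{o:\,I(o)=I}\ \prod_{v\ne v_0}\Delta_{J(v,o)}(B_v)
\]
are the Pl\"ucker coordinates of a point which ranges over the whole cell of this positroid.
\end{theorem}

\begin{definition}
A vertex $v\neq v_0$ is \emph{admissible} if $\min\{k_v,p_v-k_v\}\le2$. The graph is admissible if all these vertices are.
\end{definition}

Plabic graphs are the case $\min\{k_v,p_v-k_v\}=1$. Every irreducible cell has a reduced plabic graph whose genus is the dimension of the cell \cite{P06}. In particular, any vertex can be replaced by a reduced plabic graph of $\Gr(k_v,p_v)_{>0}$. This does not change the positroid, and it adds
\begin{equation}\label{eq:fill}
(k_v-1)(p_v-k_v-1)
\end{equation}
faces. Our aim in this section is an admissible graph of small genus for the top cell.

\subsection{Fillings without shortcuts}
It is convenient to work with the dual graph. The view of plabic graphs as discs with a directed metric is taken from Cossarini \cite{Co}.

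Let $H$ be a plane graph whose faces are bounded by simple cycles, with outer cycle $f_1,\dots,f_M$. Give each oriented edge $e$ a real \emph{cost} $w(e)$, with $w(e)+w(\bar e)=1$ for the reversed edge $\bar e$. Assume that the outer edges cost $N/M$ in the counterclockwise direction.

\begin{lemma}\label{lem:dual}
Suppose that
\begin{itemize}
\item[(i)] every closed path has a nonnegative integer cost, and the boundary of every inner face has positive cost in both directions;
\item[(ii)] no path from $f_i$ to $f_j$ is cheaper than both outer arcs from $f_i$ to $f_j$.
\end{itemize}
Take the counterclockwise cost of an inner face as its helicity. Then the dual of $H$ is a Grassmannian graph for $\Gr(N,M)_{>0}$.
\end{lemma}

\begin{proof}
Let $I$ be any $N$-subset. Define a function $m$ on the outer cycle whose increment along the $i$-th edge is $N/M-1$ for $i\in I$ and $N/M$ otherwise. Put
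\[
m(z)=\min_i\big(m(f_i)+\text{least cost of a path from }f_i\text{ to }z\big).
\]
By (i) this is finite, and by (ii) it extends the given values. The increment $dm(e)$ lies in $[w(e)-1,w(e)]$ and is congruent to $w(e)$ modulo $1$. So $w-dm$ equals $1$ on one of $e,\bar e$ and $0$ on the other. Orient the dual edge into the face on the left of the former. The sum of $w-dm$ around a face is its helicity, so this orientation is perfect, and $I(o)=I$.
\end{proof}

\subsection{The snub square graph}
Add to the square grid $\Z^2$ the two diagonals from $(0,0)$ to $(1,1)$ and from $(1,2)$ to $(2,1)$, together with their translates by $2\Z^2$. Every vertex now has degree $5$. Give the vertex $(i,j)$ helicity $2$ if $i+j$ is even, and $3$ otherwise. All vertices are admissible, and there are $6$ faces per period. We denote the dual graph, the Cairo pentagonal tiling, by $H_\infty$. Displacements in $H_\infty$ are measured in the basis $(2,0),(0,2)$ of the period lattice.

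\begin{lemma}\label{lem:octagon}
There are periodic costs $w\in\{0,1\}$ on $H_\infty$, giving these helicities, and a lattice polygon $\mathcal P$, with the following properties. The polygon is a translate of the octagon with vertices $\frac12(\pm3,\pm1)$ and $\frac12(\pm1,\pm3)$, and so has area $7$. A path with displacement $z$ costs at least $\langle p,z\rangle-O(1)$ for every $p\in\mathcal P$. The error term can be omitted if the ends of the path differ by a period.
\end{lemma}

\begin{proof}
For a periodic perfect orientation $o$, let $\Phi(o)$ be one quarter of the sum of the ten oriented edge vectors in a period. Direct all non-vertical edges to the right. The vertices $(0,0),(1,1),(1,0),(0,1)$ then receive $1,2,1,2$ of them. In the odd columns, direct the edges away from the vertices of helicity $2$. In the even columns, direct all edges up, or all edges down. The four vertices now receive $2,2,3,3$ edges. This gives two perfect orientations, with $\Phi=\frac12(3,\pm1)$. The symmetries $(i,j)\mapsto(j,i)$ and $(i,j)\mapsto(1-i,1-j)$ preserve the helicities and produce the other six vertices of the octagon.

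Let $w_o(e)$ be $1$ if the edge dual to $e$ points into the face on the left of $e$, and $0$ otherwise. Fix one of the eight orientations $o_0$ and put $w=w_{o_0}$. Then $w-w_o=dm_o$ for a height function $m_o$, and $dm_o\le w$. The edges on which $o$ and $o_0$ differ form a cycle on the torus with homology class $\Phi(o)-\Phi(o_0)$. The increment of $m_o$ along a period is an intersection number with this cycle, as for dimers \cite{KOS}. So the slope of $m_o$ is $\Phi(o)-\Phi(o_0)$ turned through a right angle. This proves the estimate at the vertices of $\mathcal P$, and convexity gives it on all of $\mathcal P$.
\end{proof}

We use the lattice basis $\mathbf a=(2,1)$, $\mathbf b=(1,1)$. The values of $\langle p,\mathbf a\rangle$ on $\mathcal P$ fill an integer interval of length $7$. For each of these values, let $\phi$ be the length of the corresponding range of $\langle p,\mathbf b\rangle$. The function $\phi$ is concave and piecewise linear, vanishes at both ends, and has integral $7$. It has at most four interior kinks, all at distance at least $1$ from the ends. For an interval $J$, let $\phi_J$ be $\phi$ transported to $J$ by an increasing affine map and extended by zero. Then $\int\phi_J=|J|$.

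\subsection{A graph for the top cell}
Let $\Lambda$ be the continuous function which vanishes outside $[N-M,N]$, is affine on $[N-M,0]$ and on $[0,N]$, and has $\Lambda(0)=N(M-N)/M$. Note that $\int\Lambda=\frac12N(M-N)$.

\begin{lemma}\label{lem:tent}
Let $0<\varepsilon\le\frac12$. There are intervals $[N-M,N]=J_1\supset\dots\supset J_{n+1}\ni0$ and numbers $T_1,\dots,T_n>0$, with $n$ bounded in terms of $\varepsilon$ only, such that
\begin{itemize}
\item[(a)] $|J_n|>\varepsilon M\ge|J_{n+1}|$;
\item[(b)] $\sum_{j<i}T_j\phi_{J_j}(h)=\Lambda(h)$ when $h$ is an endpoint of $J_i$;
\item[(c)] $\sum_jT_j|J_j|\le\frac12N(M-N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider continuous, piecewise linear, compactly supported functions which are convex on $(-\infty,0]$ and on $[0,\infty)$. Such a function is nonnegative, and unless it vanishes, its support is an interval around $0$.

Start from $\rho_1=\Lambda$. Let $J_i$ be the support of $\rho_i$, with $J_i=\{0\}$ if $\rho_i=0$. Put $\rho_{i+1}=\rho_i-T_i\phi_{J_i}$, where $T_i$ is the least number for which the inward slope vanishes at one end of $J_i$. Since $\phi$ is concave, $\rho_{i+1}$ is again in our class. We stop as soon as $|J_{n+1}|\le\varepsilon M$. Then (a) holds, (b) says that $\rho_i$ vanishes at the ends of $J_i$, and (c) follows from $\int\rho_{n+1}\ge0$.

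It remains to bound $n$. The function $\rho_i$ has at most $4i-1$ kinks, and each step moves an end of the support inward to a kink. The kinks created at step $l$ lie at distance at least $|J_l|/7$ from the ends of $J_l$. So the kinks created from step $i$ on cannot become ends while the support is longer than $\frac78|J_i|$. Hence, if the process is still running, $|J_{5i}|\le\frac78|J_i|$. This bounds $n$.
\end{proof}

\begin{proposition}\label{prop:graph}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $0<N<M$, the cell $\Gr(N,M)_{>0}$ has an admissible graph of genus at most
\[
\left(\tfrac37+\varepsilon\right)N(M-N)+C_\varepsilon M .
\]
\end{proposition}

\begin{proof}
Let $\varepsilon\le\frac12$. In this proof the implied constants depend only on $\varepsilon$. For bounded $M$ a reduced plabic graph suffices, so we assume that $M$ is large. Take $J_i,T_i$ from Lemma \ref{lem:tent}. By (a) and (c), $T_i=O(M)=O(|J_i|)$ for $i\le n$.

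We build $H$ from concentric layers $0,\dots,n+1$, with layer $0$ outermost. Let $\theta\in\R/\Z$ be the angular coordinate, and $\Delta\theta\in\R$ its total change along a path.

\emph{The rings.} Let $J=[\alpha,\beta]$ be an integer interval with $\alpha<0<\beta$. Its ring is a cycle of $|J|$ equally spaced vertices, whose edges cost $\beta/|J|$ forward and $-\alpha/|J|$ backward. A path in the ring costs at least $h\Delta\theta$ for every $h\in J$. Layer $0$ is the ring of $J_1$. Layer $n+1$ is the ring of $J_1\cap[-\lceil\varepsilon M\rceil,\lceil\varepsilon M\rceil]$. This interval contains $J_{n+1}$ and has length at least $\varepsilon M$.

\emph{The bands.} Let $1\le i\le n$. Choose an integer interval $J_i'\supset J_i$ of length $7\ell_i=|J_i|+O(1)$, with $\ell_i\in\Z$. Fix a simple bi-infinite path in $H_\infty$ invariant under $\mathbf a$. Layer $i$ is the strip between this path and its translate by $T_i'\mathbf b$, taken modulo $\ell_i\mathbf a$. Here $T_i'=T_i+O(1)$ is an integer large enough to make the two paths disjoint. This band is tiled by pentagons, and its number of vertices is
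\begin{equation}\label{eq:count}
6\ell_iT_i'+O(\ell_i)=\tfrac67T_i|J_i|+O(M).
\end{equation}

Write points as $\theta\ell_i\mathbf a+r\mathbf b$. Add $c\,\Delta\theta$ to the costs, where $c\in\Z$ is chosen so that $h=\ell_i\langle p,\mathbf a\rangle+c$ ranges over $J_i'$ for $p\in\mathcal P$. This changes neither the helicities nor the integrality of the costs of closed paths. By Lemma \ref{lem:octagon}, a path in the band costs at least
\[
h\,\Delta\theta+\langle p,\mathbf b\rangle\,\Delta r-O(1).
\]
For fixed $h$, we take $\langle p,\mathbf b\rangle$ maximal if $\Delta r>0$, and minimal otherwise. Also $T_i'\phi_{J_i'}=T_i\phi_{J_i}+O(1)$. So for every $h\in J_i$:
\begin{itemize}
\item a closed path in the band costs at least $h\Delta\theta$;
\item a path with both ends on one boundary cycle costs at least $h\Delta\theta-O(1)$;
\item two crossings in opposite directions together cost at least $h\Delta\theta+T_i\phi_{J_i}(h)-O(1)$, where $\Delta\theta$ is their total.
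\end{itemize}

\emph{The connectors.} Put $\nu=\lfloor\varepsilon M/7\rfloor$. Each boundary cycle of a layer is invariant under a rotation of order at least $\nu$, and has $O(M)$ edges. So we can join consecutive layers by $\nu$ disjoint paths, each with $|\Delta\theta|\le1/\nu$, whose ends cut both cycles into arcs of $O(1)$ edges. Give each of these connectors $2K$ edges.

On each layer, the costs are congruent modulo $1$ to the differences of a function with values in $\R/\Z$. We can therefore choose the cost of each connector, in both directions, in $[K-1,K+1]$ so that all closed paths of $H$ have integer cost. For $|h|\le M$, a connector then costs at least $h\Delta\theta+K-O(1)$. We fix $K=O(1)$ so large that one connector outweighs, by at least $1$, its own error term and those of the pieces of path adjacent to it.

\emph{Verification of Lemma \ref{lem:dual}.} Cut a simple path into connectors and pieces lying in layers. If the path is closed, or has both ends on layer $0$, it crosses each band equally often in the two directions.

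For a simple closed path take $h=0$. Its cost is nonnegative, and is positive if it uses a connector. The faces without connectors are the pentagons and the innermost face, which have positive cost in both directions. This gives (i).

For (ii), consider a simple path from $f_j$ to $f_{j'}$ whose innermost layer is $i\ge1$. It crosses each of the bands $1,\dots,i-1$ in both directions. Let $h$ be an endpoint of $J_i$. By Lemma \ref{lem:tent}(b), the path costs at least
\begin{equation}\label{eq:cost}
h\Delta\theta+\Lambda(h).
\end{equation}
Let $\eta\in[0,1)$ be congruent to $\Delta\theta$. The two outer arcs cost $N\eta$ and $(M-N)(1-\eta)$, and the smaller of these is at most $\Lambda(0)$.

If $\Delta\theta\ge0$, take the endpoint $h\in[0,N]$. Since \eqref{eq:cost} is affine on $[0,N]$, it is at least $\min\{N\eta,\Lambda(0)\}$. If $\Delta\theta<0$, the other endpoint gives in the same way $\min\{(M-N)(1-\eta),\Lambda(0)\}$. This proves (ii).

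\emph{The genus.} The dual of $H$ is thus a Grassmannian graph for the top cell. By \eqref{eq:count} and Lemma \ref{lem:tent}(c), it has at most $\frac37N(M-N)+O(M)$ faces. The vertices dual to pentagons are admissible. We replace all other vertices by plabic graphs. By \eqref{eq:fill}, the $O(M)$ faces between connectors, each with $O(1)$ sides, add $O(M)$ to the genus. The innermost face adds at most
\[
(\varepsilon M+1)\min\{N,M-N\}\le2\varepsilon N(M-N)+M .
\]
Replacing $\varepsilon$ by $\varepsilon/2$ completes the proof.
\end{proof}

\section{The Schottky uniformization}\label{sec:Schottky}

Let $G$ be a Grassmannian graph of genus $g$. For each vertex $v$, take a copy of $\mathbb{CP}^1$ with coordinate $z_v$, and real points $x_{v,e}$ which increase with the counterclockwise order of the edges at $v$. At $v_0$ we take $x_{v_0,e_i}=\kappa_i$. For small $s>0$, remove the discs $|z_v-x_{v,e}|<\sqrt s$, and glue along each edge $e$ from $v$ to $v'$ by
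\begin{equation}\label{eq:glue}
z_{v'}=\gamma_e(z_v):=x_{v',e}-\frac{s}{z_v-x_{v,e}},\qquad\gamma_e\in PSL_2(\R).
\end{equation}
Call the resulting surface $\mathcal R_s$. The compositions of the $\gamma_e$ along closed paths at $v_0$ form a real Schottky group $\Gamma_s$ of rank $g$, which uniformizes $\mathcal R_s$ (see \cite[Section 3]{I00}, \cite[Section 6.1]{IK}).

The upper half-planes glue to a domain $D$ which is a ribbon neighbourhood of $G$. Hence $\mathcal R_s$ is an $\mathsf M$-curve whose ovals are the faces of $G$. We take $k=z_{v_0}$, with $P$ the point $k=\infty$.

For a function $m$ on the faces, let $\epsilon_{v,e}$ be its value just to the left of $x_{v,e}$ minus its value just to the right. Then $\epsilon_{v',e}=-\epsilon_{v,e}$ and $\sum_e\epsilon_{v,e}=0$. In this way $\Z^g$ is identified with the integer circulations on $G$. The following asymptotic formula is a form of Ichikawa's \cite{I23,I26}. We include a short proof.

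\begin{lemma}\label{lem:asym}
As $s\to0$, we have $L_r(m)=\sum_i\epsilon_{v_0,e_i}\kappa_i^r+o(1)|\epsilon|$ and
\[
-\frac\pi2Q(m)=\frac{\ln s}2\sum_e\epsilon_e^2+\sum_v\sum_{e<e'}\epsilon_{v,e}\epsilon_{v,e'}\ln|x_{v,e}-x_{v,e'}|+o(1)|\epsilon|^2 .
\]
\end{lemma}

\begin{proof}
It suffices to fix $m$. On the piece of $D$ belonging to $v$, put
\[
\omega_v=\frac1\pi\sum_e\frac{\epsilon_{v,e}\,dz_v}{z_v-x_{v,e}} .
\]
Consider the neck $\frac12\sqrt s<|\zeta|<2\sqrt s$ of an edge, where $\zeta=z_v-x_{v,e}$. There both $\omega_v$ and $\omega_{v'}$ have the form $\frac{\epsilon_{v,e}}\pi\frac{d\zeta}\zeta+dF$, with $F$ holomorphic, real on the real axis, and $O(\sqrt s)$.

Interpolating between the two functions $F$ with a radial cutoff gives a closed form $\omega$ on $D$. It is within $O(\sqrt s)$ in $L^2$ of the piecewise form $(\omega_v)$. Moreover ${\rm Im}\,\omega=d\varphi^0$, where $\varphi^0$ has the same boundary values as $\varphi_m$.

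Put $\psi=\varphi_m-\varphi^0$. Since $\varphi_m$ is harmonic, $\|d\psi\|^2=-\int d\psi\wedge*d\varphi^0$. The form $*d\varphi^0$ is within $O(\sqrt s)$ of the closed form $-{\rm Re}\,\omega$, and $\int d\psi\wedge{\rm Re}\,\omega=0$ by Stokes' theorem. Hence $\|d\psi\|=O(\sqrt s)$.

Expanding $\omega_{v_0}$ at infinity now gives the formula for $L_r$. We also get $Q(m)=\sum_v\|{\rm Im}\,\omega_v\|^2+o(1)$. By Green's formula on the piece of $v$,
\[
\pi\|{\rm Im}\,\omega_v\|^2=-\frac{\ln s}2\sum_e\epsilon_{v,e}^2-2\sum_{e<e'}\epsilon_{v,e}\epsilon_{v,e'}\ln|x_{v,e}-x_{v,e'}|+o(1).
\]
Summing over $v$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $G$ be admissible of genus $g$, and let $A$ be an irreducible point of its cell. Then the points $x_{v,e}$ and the forms $b=b_s$ can be chosen so that the regular finite-gap solutions of $\mathcal R_s$ converge to $u_A$ as $s\to0$, locally uniformly with all derivatives. In particular, $\greg(A)\le g$.
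\end{proposition}

\begin{proof}
Represent $A$ by points $B_v$ as in Theorem \ref{thm:P}. A point of $\Gr(2,p)_{>0}$ has a matrix with columns $c_i(1,x_i)^T$, where $c_i>0$ and $x_1<\dots<x_p$. So for $k=2$, and trivially for $k=1$, the minors of a point of $\Gr(k,p)_{>0}$ have the form
\[
\prod_{i\in J}c_i\prod_{i<j\in J}|x_i-x_j| .
\]
For $k=p-1$ and $k=p-2$, the same holds with the complement of $J$ in place of $J$, by the duality between $\Gr(k,p)_{>0}$ and $\Gr(p-k,p)_{>0}$. This defines the points $x_{v,e}$, after a reflection $x\mapsto-x$ if necessary.

Encode an orientation by $n_{v,e}=1$ if $e$ leaves $v$, and $n_{v,e}=0$ otherwise. Put
\[
V_v(n)=\prod_{e<e'}|x_{v,e}-x_{v,e'}|^{n_{v,e}n_{v,e'}} .
\]
Replacing $n$ by $1-n$ changes $\ln V_v$ by an affine function of $n$. Theorem \ref{thm:P} therefore gives an affine function $\lambda$ such that
\begin{equation}\label{eq:tauG}
\tau_A=\sum_{n\ {\rm perfect}}W(n),\qquad
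W(n)=e^{\lambda(n)}\prod_vV_v(n)\,\exp\sum_in_{v_0,e_i}(\kappa_ix+\kappa_i^2y+\kappa_i^3t),
\end{equation}
where the product includes $v_0$.

Fix a perfect orientation $n^0$, and write $n=n^0+\epsilon$ for any integer circulation $\epsilon$. The number $\nu(n)=\frac12\sum_en_{v,e}(n_{v,e}-1)$ does not depend on which end $v$ of each edge is used. The main term of $-\frac\pi2Q$ in Lemma \ref{lem:asym} differs from $\nu(n)\ln s+\sum_v\ln V_v(n)+\lambda(n)$ by an affine function of $\epsilon$. We choose $b_s$ to cancel its linear part. Then, up to the exponential of an affine function of $(x,y,t)$,
\[
\Theta=\sum_\epsilon s^{\nu(n)}\,W(n)\,e^{o(1)|\epsilon|^2}.
\]
Now $\nu(n)=0$ exactly for the perfect orientations, and $\nu(n)\ge c|\epsilon|^2$ for all other $n$, with a constant $c>0$. By dominated convergence and \eqref{eq:tauG}, the sum tends to $\tau_A$ locally uniformly on $\mathbb C^3$. Hence $2\partial_x^2\ln\Theta\to u_A$ on $\R^3$, with all derivatives.

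Finally, both $u_A$ and $2\partial_x^2\ln\Theta+2C_s$ solve \eqref{eq:KP}, which forces $C_s\,\partial_x^4\ln\Theta\to0$. The function $u_A$ is nonzero and decays as $x\to\pm\infty$, so $\partial_x^2u_A\not\equiv0$. Thus $C_s\to0$.
\end{proof}

\section{The genus of the regular approximations}\label{sec:lower}

We now construct solitons which need a large genus. Their profiles have $d=N(M-N)$ peaks at widely separated scales. We show that each scale uses up one edge of the planar graph of Lemma \ref{lem:planar}.

Identify the $N$-subsets $I$ with the Young diagrams $\lambda$ in the $N\times(M-N)$ rectangle, as follows. The set $\{1,\dots,N\}$ is the empty diagram, and adding the box $(a,b)$ replaces $i=N-a+b$ by $i+1$. Number the boxes $1,\dots,d$ row by row, and let $i_j$ be the index $i$ of the $j$-th box. For $R>1$, put
\[
\sigma_j=\kappa_{i_j+1}-\kappa_{i_j},\qquad y_j=e^{-\sigma_jR^j},\qquad
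A_R=(1_N\,|\,0)\prod_{j=1}^d(1+y_jE_{i_j,i_j+1}),
\]
where $E_{i,i+1}$ is a matrix unit.

The minor $\Delta_I(A_R)$ is the sum of the products of the $y_j$ over those subwords of $i_1\cdots i_d$ which build $\lambda$ box by box. The boxes of $\lambda$ themselves form one such subword. In any other, each box is added by its own letter or by a later letter on the same diagonal, which has a smaller weight. Therefore
\[
\prod_{j\in\lambda}y_j\le\Delta_I(A_R)\le2^d\prod_{j\in\lambda}y_j .
\]
In particular $A_R\in\Gr(N,M)_{>0}$. Each set $\{1,\dots,j\}$ of boxes is a Young diagram, so uniformly in $x$ and $R$,
\begin{equation}\label{eq:f}
\ln\tau_{A_R}(x,0,0)=(\kappa_1+\dots+\kappa_N)x+f(x)+O(1),\qquad f(x)=\sum_{j=1}^d\sigma_j(x-R^j)_+ .
\end{equation}

\begin{proposition}\label{prop:lower}
Let $d\ge2$, and let $\varrho$ be the dimension of the $\mathbb Q$-span of the differences $\kappa_{i+1}-\kappa_i$. Then $\greg(A_R)\ge\max\{\frac d3+1,\varrho\}$ for all large $R$.
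\end{proposition}

\begin{proof}
Suppose that $\greg(A_R)\le g$ along a sequence $R\to\infty$. We show that $d\le3g-3$ and $\varrho\le g$. We pass to subsequences freely, and all implied constants are independent of $R$.

Put $X=R^{d+1}$. Choose a regular finite-gap solution $u$ with $|u-u_{A_R}|\le X^{-2}$ for $|x|\le X$ and $y=t=0$. Lowering $g$ if necessary, we may assume that its genus is $g$.

\emph{Step 1: passing to a tropical theta function.}
Write $\frac\pi2Q(m)=\sum_ec_e(dm_e)^2$, where $e$ runs over the pairs $i<j$ and $dm_e=m_j-m_i$. We may assume that each $c_e$ is bounded or tends to infinity. Let $E$ be the set of pairs of the second kind, and put $q(m)=\sum_{e\in E}c_e(dm_e)^2$. We write $q(\cdot,\cdot)$ for the associated bilinear form. By Lemma \ref{lem:planar},
\begin{equation}\label{eq:E}
|E|\le\max\{3g-3,1\}.
\end{equation}

For any $\xi$, the minimum of $q(m-\xi)$ over integer $m$ is attained at a point where all entries of $m-\xi$ are within $g$ of each other. Indeed, if the sorted entries have a gap larger than $1$, subtracting $1$ from those above the gap increases no term. We call such a minimizer \emph{good}. It follows that the minima of $q(m-\xi)$ and of $\frac\pi2Q(m-\xi)$ differ by $O(1)$, uniformly in $\xi$.

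Completing the square in \eqref{eq:Theta}, we can write $\Theta(x,0,0)$ as $\sum_me^{-\frac\pi2Q(m-\xi-x\eta)}$ times the exponential of a quadratic polynomial, for some real $\xi$ and $\eta$. After translating $m$, we may assume that $m=0$ is a good minimizer of $q(m-\xi)$. Put
\[
F(m)=q(m-\xi)-q(\xi)\ge0,\qquad L(m)=2q(m,\eta),\qquad H(x)=\max_m\big(xL(m)-F(m)\big).
\]
The function $H$ differs from $-\min_mq(m-\xi-x\eta)$ by a quadratic polynomial. Integrating $u-u_{A_R}$ twice, and using Lemma \ref{lem:gauss} and \eqref{eq:f}, we obtain
\begin{equation}\label{eq:H}
H(x)=f(x)+\Pi(x)+O(1)\qquad(|x|\le X),
\end{equation}
with a polynomial $\Pi$ of degree at most two.

\emph{Step 2: removing the polynomial.}
Let $\mu=\max_{e\in E}|d\eta_e|$ and $Y=\min\{X/2,\,2g/\mu\}$, with $Y=X/2$ if $\mu=0$ or $E$ is empty. For $|x|\le2Y$, a good maximizer in $H(x)$ has $|dm_e|\le6g$ on $E$. Since $F$ and $L$ depend only on these differences, the maximizers can be taken from a finite set $B$ independent of $R$.

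Hence $H$ is affine on a subinterval of $[-2Y,0]$ of length comparable to $Y$. As $f=0$ there, \eqref{eq:H} gives $\Pi''Y^2=O(1)$. Consequently
\begin{equation}\label{eq:second}
H(0)+H(-2Y)-2H(-Y)=O(1).
\end{equation}

Suppose that $Y=2g/\mu$, and take $e_*\in E$ with $|Yd\eta_{e_*}|=2g$. The sorted entries of $Y\eta$ have a gap of length at least $2$ between the two ends of $e_*$. Let $v$ be the indicator vector of the entries above this gap, and let $m$ be a maximizer at $-Y$. Testing $m+v$ at $0$ and $m-v$ at $-2Y$ shows that the left side of \eqref{eq:second} is at least
\[
2YL(v)-2q(v)=\sum_{e\in E:\ dv_e\ne0}c_e\big(4|Yd\eta_e|-2\big)\ge6c_{e_*}\longrightarrow\infty .
\]
This is a contradiction, so $Y=X/2$ for large $R$.

Thus $\Pi$ is affine up to $O(1)$ on $[-X,X]$, and $B$ contains a maximizer for every $x$ in this interval. Since $H\ge0$, $H(0)=0$ and $f=0$ on $[-R,R]$, the slope of this affine function is $O(1/R)$. We conclude that
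\begin{equation}\label{eq:H2}
H(x)=f(x)+o(1)\,x+O(1)\qquad(|x|\le X).
\end{equation}

\emph{Step 3: separating the scales.}
Write $F=q+\ell$ with $\ell$ linear. For a set $S$ of ovals, $F(\pm1_S)\ge0$ says that $|\ell(1_S)|$ is at most the sum of the $c_e$ over the edges of $E$ leaving $S$. By the max-flow min-cut theorem \cite{Ga}, we have $\ell(m)=\sum_E\lambda_e\,dm_e$ with $|\lambda_e|\le c_e$. With $a_e^\pm=c_e\pm\lambda_e\ge0$,
\begin{equation}\label{eq:F}
F(m)=\sum_{e\in E}\Big(a_e^+\frac{dm_e(dm_e+1)}2+a_e^-\frac{dm_e(dm_e-1)}2\Big),
\end{equation}
and every term is nonnegative on integer vectors.

We may assume that each $\ln a_e^\pm/\ln R$ converges in $[-\infty,\infty]$. For $j=0,\dots,d$, choose $\theta_j\in(j,j+1)$ different from all these limits, and put $X_j=R^{\theta_j}$. Each ratio $a_e^\pm/X_j$ tends to $0$ or to $\infty$. At level $j$, call an edge \emph{free} if both of its ratios tend to $0$, and \emph{rigid} if both tend to $\infty$.

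Let $Z_j$ be the set of integer vectors $m$ with $F(m)/X_j\to0$. By \eqref{eq:F}, it is defined by the following conditions:
\begin{itemize}
\item $dm_e=0$ on the rigid edges;
\item $dm_e\in\{0,1\}$, or $dm_e\in\{0,-1\}$, on each edge that is neither free nor rigid, according to which ratio tends to $\infty$.
\end{itemize}

Put $S_j=\sigma_1+\dots+\sigma_j$. By \eqref{eq:H2}, $H(xX_j)/X_j\to S_jx$ for each fixed $x>0$. From $X_jL(m)-F(m)\le H(X_j)$ we get
\begin{equation}\label{eq:upper}
\limsup L(m)\le S_j\qquad\text{for every }m\in Z_j .
\end{equation}
Let $m^j\in B$ be a maximizer at $X_j$, which we may take independent of $R$. The number $L(m^j)$ is a subgradient of the convex function $H$ at $X_j$, so it tends to $S_j$. Then $F(m^j)=X_jL(m^j)-H(X_j)=o(X_j)$. Therefore
\begin{equation}\label{eq:attain}
m^j\in Z_j,\qquad L(m^j)\to S_j .
\end{equation}
Every integer relation among the $m^j$ in $\Z^g$ also holds among the $S_j$. This proves $\varrho\le g$.

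\emph{Step 4: counting the edges.}
Let $E_j$ be the set of non-free edges at level $j$, and $E_j'\subset E_j$ the set of rigid edges. Both sets decrease with $j$. Let $\chi_j$ be the cycle rank of $E_j$ plus the number of edges in a spanning forest of $E_j'$. Both summands are nonincreasing in $j$, and $0\le\chi_j\le|E|$.

We claim that $\chi_j<\chi_{j-1}$. Suppose not, so that both summands are unchanged. Since the cycle ranks agree, the edges of $E_{j-1}\setminus E_j$ form a forest after the components of $E_j$ are contracted. So there is an integer vector $v$, constant on these components, such that $m=m^j+v$ has $dm_e=0$ on $E_{j-1}\setminus E_j$.

The vector $m$ lies in $Z_j$. Since the spanning forests have equal size, the ends of each edge of $E'_{j-1}$ are joined by a path in $E'_j$. So $dm_e=0$ on $E'_{j-1}$. Each remaining edge of $E_{j-1}$ imposes the same condition at both levels. Hence $m\in Z_{j-1}$.

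All integer multiples of $v$ lie in $Z_j$, so \eqref{eq:upper} gives $L(v)\to0$. By \eqref{eq:attain}, $L(m)\to S_j>S_{j-1}$. This contradicts \eqref{eq:upper} at level $j-1$, and the claim follows.

We obtain $d\le\chi_0-\chi_d\le|E|$. Since $d\ge2$, \eqref{eq:E} gives $d\le3g-3$.
\end{proof}

We can now collect the results of the paper.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that the following holds for all $0<N<M$ and all $\kappa_1<\dots<\kappa_M$.
\begin{itemize}
\item[(a)] Let $A\in\Gr(N,M)_{\ge0}$ be irreducible, and let $d(A)$ be the dimension of its positroid cell. Then $u_A$ is a locally uniform limit of regular finite-gap solutions on $\mathsf M$-curves, uniformized by real Schottky groups of the form \eqref{eq:glue}, of genus at most
\[
\min\left\{d(A),\ \left(\tfrac37+\varepsilon\right)N(M-N)+C_\varepsilon M\right\}.
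\]
\item[(b)] If $M\ge3$, there is a nonempty open subset of $\Gr(N,M)_{>0}$ on which $u_A$ is not a locally uniform limit of regular finite-gap solutions of genus less than $\frac13N(M-N)+1$.
\end{itemize}
\end{theorem}

\begin{proof}
For the bound $d(A)$ in (a), apply Proposition \ref{prop:limit} to a reduced plabic graph of the cell. For $A$ in the top cell, the second bound follows from Propositions \ref{prop:graph} and \ref{prop:limit}. It extends to every $A\in\Gr(N,M)_{\ge0}$ by a diagonal sequence, since the top cell is dense. Part (b) follows from Proposition \ref{prop:lower}, because the sets $\{\greg\le g\}$ are closed.
\end{proof}

\begin{remark}
The bound $d(A)$ is the genus of the curves in \cite{AG2}. It never exceeds the genus $|P_1(A)|$ of \cite{IK}, since the nonzero non-pivot entries determine a point of the cell. The new statements are the second bound in (a), and (b). The proof of (b) uses only the profile $u_A(x,0,0)$. It puts no restriction on the local parameters or on the way in which the curves degenerate.
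\end{remark}

\section{Examples}\label{sec:ex}

\subsection{The case of $\Gr(2,M)_{>0}$}
Write the columns of $A$ as $c_i(1,x_i)^T$ with $x_1<\dots<x_M$. Let $G$ consist of $v_0$ and one vertex of helicity $2$, joined by $M$ edges. This is the banana graph of \cite{Ab,ACFM,I26}. The Schottky group is
\[
\Gamma_s=\big\langle\,\gamma_{i+1}^{-1}\gamma_i:1\le i<M\,\big\rangle,\qquad\gamma_i(z)=-x_i-\frac s{z-\kappa_i}.
\]
Its rank is $M-1$, while the cell has dimension $2M-4$. For $M=4$ we obtain regular solutions of genus $3$, in place of the singular solutions of genus $4$ in \cite[Section 7.1]{IK}.

If the differences $\kappa_{i+1}-\kappa_i$ are linearly independent over $\mathbb Q$, Proposition \ref{prop:lower} shows that this genus is optimal:
\[
\max_{A\in\Gr(2,M)_{\ge0}}\greg(A)=M-1 .
\]

\subsection{The case of $\Gr(3,6)_{>0}$}
Take a triangle of three vertices of helicity $2$, and join each of them to $v_0$ by two edges. A $3$-subset $I$ sends either $(1,1,1)$ or a permutation of $(2,1,0)$ edges from $v_0$ into the three vertices. A cyclic orientation of the triangle completes the first case to a perfect orientation, and an acyclic one completes the second. So this admissible graph represents the top cell, and it has seven faces. Hence every soliton of $\Gr(3,6)_{\ge0}$ is a limit of regular finite-gap solutions of genus $6$, although the top cell has dimension $9$.

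\end{document}
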